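\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Profile decomposition and energy quantization]{Profile decomposition for
Trudinger--Moser inequalities on Carnot groups and energy quantization on
Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger--Moser inequality; Heisenberg group;
concentration-compactness; profile decomposition; $Q$-sub-Laplacian; energy
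quantization}
\subjclass[2020]{46E35; 35J92; 35H20; 35B44}

\begin{abstract}
Let $G$ be a Carnot group of homogeneous dimension $Q$, for example the
Heisenberg group $\Hn$, and let $\Omega\subset G$ be a bounded domain. We
describe completely the loss of compactness in the Trudinger--Moser embedding
of $HW^{1,Q}_0(\Omega)$. Up to a remainder that is small in the Orlicz norm,
every bounded sequence splits into its weak limit and a sum of concentrating
profiles, and the first profile gives the exact exponent of integrability of
the sequence. This contains the concentration-compactness principle of Lions,
and appears to be new even in $\R^N$ for $N\ge3$.

We apply the decomposition to the equation
$-\operatorname{div}(|\nabla u|^{Q-2}\nabla u)=\kappa f(u)$, where $\nabla$ is
the horizontal gradient and $f$ grows like $\exp(\alpha_0t^{Q/(Q-1)})$. For
Palais--Smale sequences at any level it holds in the Sobolev norm, with an
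exact energy identity. For positive solutions on $\Hn$, or on any group of step
two, there are finitely many profiles and all of them are Moser's. The energy
lost in the limit is therefore an integer multiple of
$(\alpha_Q/\alpha_0)^{Q-1}$, where $\alpha_Q$ is the sharp Trudinger--Moser
constant. The proofs use neither symmetrization nor a classification of
solutions of the Liouville equation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. Functions in $W^{1,N}_0(\Omega)$
need not be bounded, but they are exponentially integrable \cite{Tru}, and
Moser \cite{Mos} found the largest constant $\alpha_N$ for which
\begin{equation}\label{TM}
\sup_{\|\nabla u\|_N\le1}\int_\Omega e^{\alpha_N|u|^{N/(N-1)}}dx<\infty .
\end{equation}
The corresponding embedding is not compact. The concentration-compactness
principle of Lions \cite{Lio}, completed in \cite{CCH}, limits the loss: if
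$\|\nabla u_k\|_N=1$ and $u_k\wto u$, then along this sequence $\alpha_N$ may be
replaced by any number below $\alpha_N(1-\|\nabla u\|_N^N)^{-1/(N-1)}$.

\medskip

On the Heisenberg group the P\'olya--Szeg\H{o} inequality is not available. The
sharp form of \eqref{TM} was nevertheless proved there by Cohn and Lu
\cite{CL}. It was extended to all Carnot groups by Balogh, Manfredi and Tyson
\cite{BMT}, and to the whole of $\Hn$ by Lam and Lu \cite{LL}. Li, Lu and Zhu
\cite{LLZ} proved Lions' principle on $\Hn$ by a truncation argument. They
deduced that functionals with critical exponential growth satisfy the
Palais--Smale condition below a first threshold, and obtained ground states in
that range. For later work see \cite{LLZ2,CLZ,FMS,KLMS}.

\medskip

These results bound the amount of concentration. They do not describe its
shape, and they give no information above the first threshold. For the Sobolev
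embedding such information comes from Struwe's global compactness theorem
\cite{Str} and the profile decompositions of Solimini \cite{Sol} and G\'erard
\cite{Ger}; see \cite{Cit} for global compactness on $\Hn$. For \eqref{TM},
profile decompositions were found in the plane by Bahouri, Majdoub and Masmoudi
\cite{BMM} and by Adimurthi and Tintarev \cite{AT}. They are also known in
$H^N(\R^{2N})$ \cite{BP} and for radial functions in $W^{1,N}_0$ \cite{AOT}.
The proofs depend on Hilbert space structure, symmetrization, or the maps
$z\mapsto z^j$.

\medskip

Solutions of the associated equation are more rigid than general sequences.
Following Adimurthi and Struwe \cite{AS}, Druet \cite{Dru} proved that positive
solutions in the plane can lose energy only in integer multiples of a fixed
amount; see also \cite{DT}, and \cite{MS} for polyharmonic equations. This is
false for Palais--Smale sequences, as Costa and Tintarev \cite{CT} showed. The
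proofs of quantization start from the explicit solutions of Liouville's
equation. The solutions of its analogue $-\Delta_Qu=e^u$ on $\Hn$ have not been
classified, and we know of no quantization theorem for a subelliptic equation
with exponential growth.

\medskip

In this paper we carry out all three steps on the Heisenberg group. We prove a
profile decomposition for arbitrary bounded sequences (Theorem \ref{T1}), a
global compactness theorem for Palais--Smale sequences (Theorem \ref{T2}), and
energy quantization for positive solutions (Theorem \ref{T3}). The first two
hold on every Carnot group, and to our knowledge are new also in $\R^N$,
$N\ge3$. The third holds on every group of step two.

\medskip

In place of the rearrangement of $u$ we use its pairings with truncations of
the fundamental solution of the $Q$-sub-Laplacian. These are functions of one
variable with no more energy than $u$, and they recover $u$ up to a bounded
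error outside an exponentially small set. Profiles are extracted from them one
at a time, as in \cite{Sol,Ger}. The form of the profiles and their
orthogonality follow \cite{BMM}. Quantization comes from a Pohozaev inequality
for the profiles, so individual bubbles never have to be identified.
Subelliptic Pohozaev identities \cite{GL} involve vertical derivatives, which
the energy does not control. We avoid them by combining fractional difference
quotients, in the spirit of \cite{Cap,Dom}, with the dyadic summation behind
Young's integral \cite{You}.

\medskip

Section \ref{S2} contains the background and the statements. The profile
decomposition is proved in Section \ref{S3}. Section \ref{S4} treats first
Palais--Smale sequences and then solutions.

\section{Preliminaries and statement of the results}\label{S2}

\subsection{Background on Carnot groups}

A Carnot group $G$ of step $\ell$ is a simply connected Lie group whose Lie
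algebra is $V_1\oplus\dots\oplus V_\ell$, with $[V_1,V_i]=V_{i+1}$ and
$V_{\ell+1}=0$. Its homogeneous dimension is $Q=\sum_i i\dim V_i$. We assume
$Q\ge2$ and put $q=Q/(Q-1)$. Step one gives $\R^Q$, while $\Hn$ has step two and
$Q=2n+2$.

A basis $X_1,\dots,X_m$ of $V_1$ defines the horizontal gradient
$\nabla u=(X_1u,\dots,X_mu)$ and the Carnot--Carath\'eodory distance $d$, with
balls $B(a,r)$. We write $|x|=d(0,x)$ and denote the dilations by $\delta_r$.
Integrals are taken with respect to Haar measure. The space $HW^{1,Q}$ consists
of the $u\in L^Q$ with $\nabla u\in L^Q$, and $HW^{1,Q}_0(\Omega)$ is the closure
of $C^\infty_c(\Omega)$; its elements are extended by zero. The energy
$\int|\nabla u|^Q$ is invariant under left translations and dilations. We set
\[
A(\xi)=|\xi|^{Q-2}\xi,\qquad \Delta_Qu=\sum_iX_i\big(A_i(\nabla u)\big),
\]
and we shall use the elementary inequalities
\begin{gather}
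|\xi+\zeta|^Q\ge|\xi|^Q+QA(\xi)\cdot\zeta+c|\zeta|^Q,\label{conv}\\
\begin{aligned}\label{mon}
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{Q-2}|\xi-\zeta|^2,\\
|A(\xi)-A(\zeta)|&\le C(|\xi|+|\zeta|)^{Q-2}|\xi-\zeta|.
\end{aligned}
\end{gather}
Throughout, $\Omega\subset G$ is bounded and open, and $c,C$ are positive
constants independent of $k$.

\subsection{Some known results on Carnot groups}

\begin{lemma}[\cite{BMT}]\label{Lbmt}
There is a continuous function $N:G\to[0,\infty)$, vanishing only at $0$, such
that $N\circ\delta_r=rN$ and $\log N\in HW^{1,Q}_{loc}(G\setminus\{0\})$ solves
$\Delta_Q\log N=0$ there. The largest $\alpha$ for which
$\int_\Omega e^{\alpha|u|^q}$ is bounded on
$\{u\in HW^{1,Q}_0(\Omega):\|\nabla u\|_Q\le1\}$ is
\[
\alpha_Q=Q\Big(\int_{\{1<N<e\}}|\nabla\log N|^Q\Big)^{1/(Q-1)} .
\]
\end{lemma}

On $\Hn$, $N$ is the gauge $(|z|^4+t^2)^{1/4}$ and $\alpha_Q$ is the constant of
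\cite{CL}. \emph{From now on Haar measure is normalized so that $\alpha_Q=1$.}
Put
\[
\Gamma=-Q\log N,\qquad \Gamma_a(x)=\Gamma(a^{-1}x),\qquad D(a,t)=\{\Gamma_a>t\}.
\]
Multiplying $N$ by a constant, we arrange that $\Gamma_a>0$ on $\Omega$ for all
$a\in\Omega$. Since $\Gamma_a=-Q\log d(a,\cdot)+O(1)$, the set $D(a,t)$ is
comparable to the ball $B(a,e^{-t/Q})$ and has measure $Ce^{-t}$. The triangle
inequality gives a constant $C_0$ such that
\begin{equation}\label{ultra}
|\Gamma_a(x)-\Gamma_a(b)|>C_0\ \Longrightarrow\
\big|\Gamma_b(x)-\min\{\Gamma_a(x),\Gamma_a(b)\}\big|\le C_0 .
\end{equation}
The measure $|\nabla\Gamma|^Qdx$ is dilation invariant, so with our
normalization
\begin{equation}\label{coarea}
\int_Gg(\Gamma_a)|\nabla\Gamma_a|^Q=\int_\R g(t)\,dt .
\end{equation}
If $\phi\in HW^{1,Q}(G)$ has compact support and is constant near $a$, then
\begin{equation}\label{flux}
\int_GA(\nabla\Gamma_a)\cdot\nabla\phi=\phi(a).
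\end{equation}
Indeed, this follows from \eqref{coarea} when $\phi$ is a Lipschitz function of
$\Gamma_a$, and from $\Delta_Q\Gamma_a=0$ when $\phi$ vanishes near $a$.

\begin{lemma}[\cite{Jer,HK}]\label{Lpoin}
Let $v\in HW^{1,Q}(G)$ and let $v_B$ be its average over a ball $B$. Then
\begin{equation}\label{poin}
\frac1{|B|}\int_B|v-v_B|^Q\le C\int_B|\nabla v|^Q .
\end{equation}
Moreover there is $\bar g\ge0$ with $\|\bar g\|_Q\le C\|\nabla v\|_Q$ such that
$|v(x)-v(y)|\le d(x,y)(\bar g(x)+\bar g(y))$ for all $x,y$ outside a null set.
\end{lemma}

\begin{lemma}[\cite{CDG}]\label{Lcdg}
Let $O$ be bounded and open, and let $v\in HW^{1,Q}(O)$ solve
$-\Delta_Qv=g\in L^2(O)$. Then $v$ is continuous, and for compact $K\subset O$
\[
\sup_K|v|\le C\big(\|v\|_{L^Q(O)}+\|g\|_{L^2(O)}^{1/(Q-1)}\big).
\]
\end{lemma}

\subsection{Statement of the main results}

\begin{definition}
A \emph{profile} is a locally absolutely continuous function $\psi:\R\to\R$ with
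$\psi=0$ on $(-\infty,0]$ and $\psi'\in L^Q(\R)$. Profiles form a reflexive space
$\mathcal P$ with norm $\|\psi'\|_Q$. A \emph{frame} is a sequence
$\ff=(a_k,\lambda_k)$ with $a_k\in\Omega$ and $\lambda_k\to\infty$. We call
$\lambda_k$ its scale, and set
\[
T_k\psi=\lambda_k^{1/q}\,\psi(\Gamma_{a_k}/\lambda_k).
\]
\end{definition}

By \eqref{coarea}, $\|\nabla T_k\psi\|_Q=\|\psi'\|_Q$. \emph{Moser's profiles}
are
\[
\fm_{s_0}(s)=s_0^{-1/Q}\min\{s^+,s_0\},\qquad s_0>0 .
\]
They have norm one, and $T_k\fm_{s_0}$ is $T_k\fm_1$ formed with the scale
$s_0\lambda_k$.

\begin{definition}
Frames $\ff=(a_k,\lambda_k)$ and $\ff'=(a'_k,\lambda'_k)$ are \emph{compatible},
with \emph{separation} $\tau=\tau(\ff,\ff')\in[0,\infty]$, in either of two
cases:
\begin{itemize}
\item $|\log(\lambda_k/\lambda_k')|\to\infty$, and then $\tau=0$;
\item $\lambda_k=\lambda'_k$ for all $k$, and
$\Gamma_{a_k}(a_k')/\lambda_k\to\tau$.
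\end{itemize}
\end{definition}

The separation is symmetric, and
$\tau(\ff,\fh)\ge\min\{\tau(\ff,\fg),\tau(\fg,\fh)\}$. Thus frames of one scale
are like branches of a tree, which part at depth $\tau$. The Orlicz norm is
\[
\|v\|_{\exp}=\inf\Big\{l>0:\int_\Omega\big(e^{|v/l|^q}-1\big)\le1\Big\}.
\]

\begin{theorem}[Profile decomposition]\label{T1}
Let $u_k\wto u$ in $HW^{1,Q}_0(\Omega)$. There are a subsequence, a finite or
countable family of pairwise compatible frames $\ff_j$, and nonzero profiles
$\psi_j$ vanishing on $[0,\tau(\ff_i,\ff_j)]$ for all $i<j$, such that the
remainders
\[
r^J_k=u_k-u-\sum_{j\le J}T^j_k\psi_j
\]
have the following properties.

\textup{(i)} $\displaystyle\lim_{J\to\infty}\limsup_{k\to\infty}
\|r_k^J\|_{\exp}=0$.

\textup{(ii)} For every $J$, with $c=c(Q)>0$,
\begin{equation}\label{energy}
\|\nabla u\|_Q^Q+\sum_{j\le J}\|\psi_j'\|_Q^Q+c\|\nabla r^J_k\|_Q^Q
\le\|\nabla u_k\|_Q^Q+o(1).
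\end{equation}

\textup{(iii)} Let $\Lambda=\max_{s>0}s^{-1/q}|\psi_1(s)|$, or $\Lambda=0$ if the
family is empty. Then $\|u_k-u\|_{\exp}\to\Lambda$. If $\alpha\Lambda^q<1$, the
integrals $\int_\Omega e^{\alpha|u_k|^q}$ are bounded along the whole original
sequence. If $\alpha\Lambda^q>1$, they tend to infinity along the subsequence.
\end{theorem}

For a finite family, $J\to\infty$ means that $J$ is the last index. The theorem
contains Lions' principle and identifies the sequences for which it is sharp.

\begin{corollary}\label{C1}
Let $\|\nabla u_k\|_Q=1$, $u_k\wto u$ and
$\theta=(1-\|\nabla u\|_Q^Q)^{1/Q}>0$. Then $\int_\Omega e^{\alpha|u_k|^q}$ is
bounded for $\alpha<\theta^{-q}$. If it is unbounded for every
$\alpha>\theta^{-q}$, then for some subsequence, frame and sign,
$\|\nabla(u_k-u\pm\theta T_k\fm_1)\|_Q\to0$.
\end{corollary}

By H\"older's inequality, the first assertion gives the weighted bound of
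\cite[Theorem 2.1]{LLZ} on bounded domains.

\medskip

We turn to the equation
\begin{equation}\label{eq}
-\Delta_Qu=\kappa f(u),\qquad u\in HW^{1,Q}_0(\Omega),
\end{equation}
with $F(t)=\int_0^tf$ and energy functional
$I_\kappa(u)=\frac1Q\int|\nabla u|^Q-\kappa\int_\Omega F(u)$. We make two
assumptions.

\medskip

(H1) $|B(x,r)\setminus\Omega|\ge cr^Q$ for all $x\in\partial\Omega$ and
$0<r\le1$.

(H2) $f\in C(\R)$, and for every $\eps>0$
\[
|f(t)|\le C_\eps e^{(1+\eps)|t|^q},\qquad |F(t)|\le\eps\,tf(t)+C_\eps .
\]

Condition (H1) holds for Lipschitz domains in $\R^N$ and for $C^{1,1}$ domains in
groups of step two \cite{MM}. Under (H2), Palais--Smale sequences of $I_\kappa$
are bounded, by the usual comparison of $I_\kappa(u_k)$ with
$I_\kappa'(u_k)u_k$.

\begin{theorem}[Global compactness]\label{T2}
Assume \textup{(H1)} and \textup{(H2)}. Let $\kappa_k\in(0,1]$,
$\kappa_k\to\kappa$, and let $u_k\wto u$ in $HW^{1,Q}_0(\Omega)$ with
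$I'_{\kappa_k}(u_k)\to0$ in the dual space. Then $u$ solves \eqref{eq}, and the
decomposition of Theorem \ref{T1} satisfies
\begin{gather}
\lim_{J\to\infty}\limsup_{k\to\infty}\|\nabla r^J_k\|_Q=0,\label{strong}\\
\|\nabla u_k\|_Q^Q\to\|\nabla u\|_Q^Q+\sum_j\|\psi_j'\|_Q^Q,\qquad
I_{\kappa_k}(u_k)\to I_\kappa(u)+\frac1Q\sum_j\|\psi_j'\|_Q^Q.\label{ident}
\end{gather}
If the family of profiles is not empty, then $\|\psi_1'\|_Q\ge\Lambda\ge1$.
\end{theorem}

For solutions we require exactly critical growth.

\medskip

(H3) $f\in C([0,\infty))\cap C^1((0,\infty))$ is positive for large $t$, and
$f'(t)/f(t)\sim qt^{q-1}$ as $t\to\infty$.

\medskip

An example is $f(t)=t^{q-1}e^{t^q}$, which gives the Euler--Lagrange equation of
the Trudinger--Moser inequality. By l'H\^opital's rule, (H3) implies
\begin{equation}\label{asym}
\log f(t)\sim t^q,\qquad F(t)\sim f(t)/(qt^{q-1})\qquad(t\to\infty).
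\end{equation}
Hence (H2) holds once we put $f(t)=f(0)e^t$ for $t<0$.

\begin{theorem}[Energy quantization]\label{T3}
Let $G$ have step two, for instance $G=\Hn$, and assume \textup{(H1)} and
\textup{(H3)}. Let $u_k$ be positive solutions of \eqref{eq} with parameters
$\kappa_k\in(0,1]$, and suppose that $\|\nabla u_k\|_Q$ is bounded. Then along a
subsequence $\kappa_k\to\kappa$, $u_k$ converges weakly to a solution $u$ of
\eqref{eq}, and there are an integer $L\ge0$ and frames $\ff_1,\dots,\ff_L$ such
that
\[
\Big\|\nabla\Big(u_k-u-\sum_{j=1}^LT_k^j\fm_1\Big)\Big\|_Q\to0,\qquad
\|\nabla u_k\|_Q^Q\to\|\nabla u\|_Q^Q+L .
\]
\end{theorem}

\begin{remark}
For an arbitrary Haar measure and growth $\exp(\alpha_0t^q)$, scaling shows that
the unit of energy is $(\alpha_Q/\alpha_0)^{Q-1}$. So $I_{\kappa_k}(u_k)$ loses an
integer multiple of $\frac1Q(\alpha_Q/\alpha_0)^{Q-1}$, which is the
Palais--Smale threshold of \cite{LLZ} for the unweighted equation.
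\end{remark}

The step of $G$ enters only through Lemma \ref{Lpoh}. We leave the following
question open.

\begin{problem}
Does Theorem \ref{T3} hold on groups of step three or more?
\end{problem}

\section{Profile decomposition on Carnot groups}\label{S3}

\subsection{Logarithmic means}

Fix a ball $U$ containing the closures of all the sets $D(a,0)$, $a\in\Omega$.
In this section ``bounded sequence'' means bounded in $HW^{1,Q}_0(U)$. For
$v\in HW^{1,Q}_0(U)$, $a\in\Omega$ and $t\ge0$, define
\[
m_v(a,t)=\int_{\{0<\Gamma_a<t\}}A(\nabla\Gamma_a)\cdot\nabla v .
\]
By \eqref{coarea} and H\"older's inequality,
$|m_v(a,t)|\le t^{1/q}\|\nabla v\|_Q$.

\begin{lemma}\label{Lmean}
Let $M=\|\nabla v\|_Q$, $a,b\in\Omega$, $t\ge0$ and $B=B(a,e^{-t/Q})$. Then

\textup{(i)} $|m_v(a,t)-v_B|\le CM$;

\textup{(ii)} $|m_v(a,t)-m_v(b,t)|\le CM$ if $\Gamma_a(b)\ge t$;

\textup{(iii)} $|\{x\in\Omega:|v(x)-m_v(x,t)|>CM\}|\le Ce^{-t}$.
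\end{lemma}

\begin{proof}
By \eqref{poin}, the averages of $v$ over two balls differ by at most $CM$ if
the radii are comparable and the distance between the centres is at most a
constant times the radii.

Choose a ball $B'\supset D(a,t)$ with centre $a$ and radius $Ce^{-t/Q}$. Let
$\zeta$ be a cut-off function equal to $1$ on $B'$, supported in $2B'$, with
$|\nabla\zeta|\le Ce^{t/Q}$. Put $w=\zeta(v-v_{2B'})$. Then
$\|\nabla w\|_Q\le CM$ and $v-w=v_{2B'}$ on $D(a,t)$, so \eqref{flux} gives
\[
v_{2B'}=\int_{\{\Gamma_a<t\}}A(\nabla\Gamma_a)\cdot\nabla(v-w).
\]
The right side differs from $m_v(a,t)$ by an integral involving $\nabla v$ over
$\{-C<\Gamma_a<0\}$ and one involving $\nabla w$ over $\{t-C<\Gamma_a<t\}$. Each
is at most $CM$ by \eqref{coarea}. This proves (i), and (ii) follows.

For (iii) we may assume $M>0$. Cover $\Omega$ by balls $B_i$ of radius
$e^{-t/Q}$ with bounded overlap. For $x\in B_i\cap\Omega$ we have
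$|m_v(x,t)-v_{B_i}|\le CM$. By \eqref{poin},
\[
\sum_i|\{x\in B_i:|v-v_{B_i}|>M\}|
\le Ce^{-t}M^{-Q}\sum_i\int_{B_i}|\nabla v|^Q\le Ce^{-t}.\qedhere
\]
\end{proof}

The \emph{concentration index} of a bounded sequence is
\[
\Lambda[v_k]=\lim_{T\to\infty}\limsup_{k\to\infty}\
\sup_{a\in\Omega,\ t\ge T}t^{-1/q}|m_{v_k}(a,t)| .
\]
It is a seminorm bounded by $\limsup\|\nabla v_k\|_Q$, and it does not increase
on passing to a subsequence. It vanishes on constant sequences, because
\[
|m_v(a,t)|\le T^{1/q}\|\nabla v\|_Q+t^{1/q}\|\nabla v\|_{L^Q(D(a,T))}.
\]

\begin{lemma}\label{Lexp}
If $\alpha\Lambda[v_k]^q<1$, then $\sup_k\int_\Omega e^{\alpha|v_k|^q}<\infty$.
If $v_k\wto0$, then $\limsup\|v_k\|_{\exp}\le\Lambda[v_k]$.
\end{lemma}

\begin{proof}
Take $l>\Lambda[v_k]$ with $\alpha l^q<1$. By Lemma \ref{Lmean}(iii) there are
$T,k_0$ such that
\[
|\{x\in\Omega:|v_k|>lt^{1/q}\}|\le Ce^{-t}\qquad(t\ge T,\ k\ge k_0).
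\]
Integration in $t$ bounds the integrals with $k\ge k_0$. The others are finite,
by the same argument for constant sequences. It follows that $e^{|v_k/l|^q}$ is
uniformly integrable on $\Omega$ for every $l>\Lambda[v_k]$. If $v_k\wto0$, then
$v_k\to0$ in measure by the compactness of the embedding in $L^Q$, and so
$\int_\Omega(e^{|v_k/l|^q}-1)\to0$.
\end{proof}

\subsection{Traces along frames}

Given a frame $\ff=(a_k,\lambda_k)$, put
\[
S_kv(s)=\lambda_k^{-1/q}m_v(a_k,\lambda_ks),\qquad s\ge0 .
\]
The definitions and \eqref{coarea} give $S_kT_k\psi=\psi$ and
\begin{equation}\label{dual}
\int_0^\infty A(\chi')\,(S_kv)'\,ds=\int_GA(\nabla T_k\chi)\cdot\nabla v
\qquad(\chi\in\mathcal P),
\end{equation}
where $A(t)=|t|^{Q-2}t$ for scalars. More precisely, \eqref{dual} is immediate
when $\chi'$ is a step function. By duality it then shows that
$S_kv\in\mathcal P$ with $\|(S_kv)'\|_Q\le\|\nabla v\|_Q$, and it extends to all
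$\chi$.

We say that a bounded sequence $v_k$ has \emph{trace} $\psi$ along $\ff$ if
$S_kv_k\wto\psi$ in $\mathcal P$. The convergence is then locally uniform. A
trace always exists along a subsequence, and it satisfies
\begin{equation}\label{trb}
|\psi(s)|\le\Lambda[v_k]\,s^{1/q}.
\end{equation}

Two sequences $V_k,W_k$ bounded in $L^Q$ are called \emph{disjoint} if
$\|\min\{|V_k|,|W_k|\}\|_Q\to0$. For finitely many pairwise disjoint sequences,
splitting $G$ according to which one is largest gives, for $i\ne j$,
\begin{equation}\label{disj}
\begin{gathered}
\Big\|\sum_jV^j_k\Big\|_Q^Q=\sum_j\|V^j_k\|_Q^Q+o(1),\qquad
\int A(V^i_k)\cdot V_k^j\to0,\\
\Big\|A\Big(\sum_jV^j_k\Big)-\sum_jA(V^j_k)\Big\|_q\to0 .
\end{gathered}
\end{equation}
Since $|\nabla T_k\psi|^Q$ concentrates on sets whose measure tends to zero,
$\nabla T_k\psi$ is disjoint from every constant sequence, and $T_k\psi\wto0$.

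\begin{lemma}\label{Lorth}
Let $\ff=(a_k,\lambda_k)$ and $\ff'=(a_k',\lambda_k')$ be compatible, with
separation $\tau$. Let $\psi,\chi\in\mathcal P$, with $\chi=0$ on $[0,\tau]$.

\textup{(i)} The traces of a bounded sequence along $\ff$ and $\ff'$ agree on
$[0,\tau]$.

\textup{(ii)} For every $R>1$ we have $\int_{Z_k}|\nabla T'_k\chi|^Q\to0$, where
\[
Z_k=\{\lambda_k/R<\Gamma_{a_k}<R\lambda_k,\
|\Gamma_{a_k}-\Gamma_{a_k}(a_k')|>C_0\}.
\]
In particular $\nabla T_k\psi$ and $\nabla T_k'\chi$ are disjoint.

\textup{(iii)} The trace of $T_k\psi$ along $\ff'$ is
$\psi(\min\{\cdot,\tau\})$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{Lmean}(ii).

For (ii), write $t_k=\Gamma_{a_k}(a_k')$. By \eqref{ultra}, the values of
$\Gamma_{a_k'}$ on $Z_k$ lie in one of the intervals
\[
[t_k-C_0,\,t_k+C_0],\qquad
[\lambda_k/R-C_0,\ \min\{R\lambda_k,t_k\}+C_0].
\]
By \eqref{coarea}, our integral is at most the integral of $|\chi'|^Q$ over these
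intervals divided by $\lambda_k'$. The length of the first then tends to zero.
The second escapes to infinity if $\lambda_k'\ll\lambda_k$, shrinks to $0$ if
$\lambda_k'\gg\lambda_k$, and lies below $\tau+o(1)$ if $\lambda_k'=\lambda_k$. In
all cases the integral tends to zero. On the other hand, the integral of
$|\nabla T_k\psi|^Q$ outside $Z_k$ is at most
$\int_{\R\setminus[1/R,R]}|\psi'|^Q+o(1)$. Letting $R\to\infty$ gives
disjointness.

For (iii), any trace of $T_k\psi$ along $\ff'$ equals $\psi$ on $[0,\tau]$ by
(i). By (ii), \eqref{dual} and \eqref{disj}, its derivative annihilates
$A(\chi')$ for every $\chi$ vanishing on $[0,\tau]$. So it is constant after
$\tau$.
\end{proof}

\subsection{Extraction of the profiles}

Let $u_k\wto u$ in $HW^{1,Q}_0(\Omega)$ and put $r^0_k=u_k-u$. A \emph{partial
decomposition} consists of pairwise compatible frames $\ff_1,\dots,\ff_J$ and
profiles $\psi_1,\dots,\psi_J$ such that, for each $j$, the sequence $r_k^{j-1}$
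has trace $\psi_j$ along $\ff_j$, where $r_k^j=r_k^{j-1}-T^j_k\psi_j$.

\begin{lemma}\label{Lpart}
In a partial decomposition, $\psi_j=0$ on $[0,\tau(\ff_i,\ff_j)]$ for $i<j$. The
fields $W_k=\nabla(u_k-r_k^J)$ satisfy
\begin{equation}\label{W}
\|W_k\|_Q^Q\to\|\nabla u\|_Q^Q+\sum_{j\le J}\|\psi'_j\|_Q^Q,\qquad
\int A(W_k)\cdot\nabla r^J_k\to0,
\end{equation}
and \eqref{energy} holds.
\end{lemma}

\begin{proof}
We show by induction that $r_k^j$ has trace zero along $\ff_1,\dots,\ff_j$. If
this is true for $j-1$, then $\psi_j=0$ on $[0,\tau(\ff_i,\ff_j)]$ for $i<j$, by
Lemma \ref{Lorth}(i). By Lemma \ref{Lorth}(iii), $T^j_k\psi_j$ has trace zero
along $\ff_i$. Its trace along $\ff_j$ is $\psi_j$, which completes the
induction.

By Lemma \ref{Lorth}(ii), the sequences $\nabla u$ and $\nabla T_k^j\psi_j$ are
pairwise disjoint. Now \eqref{W} follows from \eqref{disj}, \eqref{dual} and
$r_k^J\wto0$. Inequality \eqref{conv} with $\xi=W_k$ and $\zeta=\nabla r_k^J$
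gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose a partial decomposition of length $J\ge0$ has been constructed along
some subsequence, and put $\Lambda_J=\Lambda[r^J_k]$. If $\Lambda_J=0$, we stop.
Otherwise we choose a further subsequence, points $a_k\in\Omega$ and numbers
$t_k\to\infty$ with
\begin{equation}\label{greedy}
t_k^{-1/q}|m_{r_k^J}(a_k,t_k)|\to\Lambda_J .
\end{equation}
We may assume that the ratio of $t_k$ to each earlier scale converges in
$[0,\infty]$. If one of these limits is finite and positive, let $\lambda_k$ be
that scale. Otherwise let $\lambda_k=t_k$. Along a subsequence,
$\ff_{J+1}=(a_k,\lambda_k)$ is compatible with the earlier frames and $r_k^J$ has
a trace $\psi_{J+1}$ along it. At $s=\lim t_k/\lambda_k$ we have
$|\psi_{J+1}(s)|=\Lambda_Js^{1/q}$, so $\|\psi_{J+1}'\|_Q\ge\Lambda_J$.

By Lemma \ref{Lpart}, $\sum_J\Lambda_J^Q\le\sup_k\|\nabla u_k\|_Q^Q$. Along the
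diagonal subsequence we therefore have
\begin{equation}\label{lam0}
\Lambda[r_k^J]\le\Lambda_J\to0\qquad(J\to\infty).
\end{equation}
Now (i) follows from Lemma \ref{Lexp}, and (ii) from Lemma \ref{Lpart}.

By \eqref{trb} and \eqref{greedy}, the number $\Lambda$ in (iii) equals
$\Lambda_0$, which is the index of the original sequence $u_k$. Lemma \ref{Lexp}
gives the upper bounds in (iii). For the lower bounds let $\Lambda>0$, and take
$a_k,t_k$ from \eqref{greedy} with $J=0$. By Lemma \ref{Lmean}(i) and
\eqref{poin}, each of $|u_k|$ and $|u_k-u|$ is at least
$(\Lambda-o(1))t_k^{1/q}$ on a subset of $\Omega$ of measure $ce^{-t_k}$. The
corresponding exponential integrals thus tend to infinity when
$\alpha\Lambda^q>1$.
\end{proof}

\begin{remark}\label{Rfirst}
The construction may be started from any prescribed frame $\ff_1$. Then $\psi_1$
is the trace of $u_k$ along $\ff_1$, possibly zero, and \eqref{lam0} and Lemma
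\ref{Lpart} remain valid.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\Lambda\le\|\psi_1'\|_Q\le\theta$ by H\"older's inequality and
\eqref{energy}. Together with (iii), this gives the first assertion. Under the
second hypothesis, (iii) forces $\Lambda=\theta$. Equality in H\"older's
inequality gives $\psi_1=\pm\theta\fm_{s_0}$ for some $s_0$, and then
$\|\nabla r^1_k\|_Q\to0$ by \eqref{energy}.
\end{proof}

\section{$Q$-sub-Laplacian equations with critical exponential growth}\label{S4}

\subsection{Global compactness of Palais--Smale sequences}

Let $u_k$ be as in Theorem \ref{T2}. By (H2), $tf(t)$ is bounded below, so testing
with $u_k$ gives
\begin{equation}\label{fu}
\kappa_k\int_\Omega|u_kf(u_k)|\le C .
\end{equation}
The \emph{boundary depth} of a frame, which exists along a subsequence, is
\[
\sigma=\lim_{k\to\infty}\frac Q{\lambda_k}
\log^+\frac1{d(a_k,\partial\Omega)}\in[0,\infty].
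\]
If $s>\sigma$, then $D(a_k,s\lambda_k)\Subset\Omega$ for large $k$. If
$0<s<\sigma$, then by (H1) a fixed fraction of $B(a_k,2e^{-s\lambda_k/Q})$ lies
outside $\Omega$. By \eqref{poin} and Lemma \ref{Lmean}(i), we conclude that
\begin{equation}\label{bdry}
\text{traces of bounded sequences in $HW^{1,Q}_0(\Omega)$ vanish on
$[0,\sigma]$.}
\end{equation}

\begin{lemma}\label{Lps}
There is a constant $C$ such that every partial decomposition of a subsequence
of $u_k$ satisfies
\[
\limsup_{k\to\infty}\|\nabla r_k^J\|_Q^Q\le C\,\Lambda[r^J_k].
\]
\end{lemma}

\begin{proof}
We first show, by induction on $J$, that there are $v_k\in HW^{1,Q}_0(\Omega)$
with $\|\nabla(v_k-r_k^J)\|_Q\to0$. It suffices to do this along subsequences on
which $\ff_J$ has a boundary depth $\sigma$. By the inductive hypothesis and
\eqref{bdry}, $\psi_J=0$ on $[0,\sigma]$. Hence $\psi_J$ is a limit in
$\mathcal P$ of profiles $\chi$ with $\chi'$ compactly supported in
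$(\sigma,\infty)$. For these, $T^J_k\chi\in HW^{1,Q}_0(\Omega)$ when $k$ is large,
and the claim follows.

Let $\eps>2^{1/q}\Lambda[r_k^J]$. Splitting $\Omega$ according to whether
$|v_k|\le\eps|u_k|$, and using \eqref{fu} and (H2), we get
\[
\kappa_k\int_\Omega|f(u_k)v_k|\le C\eps+C\int_\Omega e^{2|v_k/\eps|^q}|v_k| .
\]
By Lemma \ref{Lexp}, the exponential is bounded in $L^p(\Omega)$ for some $p>1$,
while $v_k\to0$ in $L^{p'}(\Omega)$. So the last integral tends to zero. Testing
with $v_k$ now gives
\[
\limsup_k\int A(\nabla u_k)\cdot\nabla r^J_k\le C\eps .
\]
Since $\nabla u_k-W_k=\nabla r_k^J$, the lemma follows from \eqref{W} and
\eqref{mon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lps} and \eqref{lam0} give \eqref{strong}. The first limit in
\eqref{ident} then follows from \eqref{W}.

By \eqref{fu} and (H2), $\kappa_kf(u_k)$ and $\kappa_kF(u_k)$ are uniformly
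integrable. They therefore converge in $L^1(\Omega)$ to $\kappa f(u)$ and
$\kappa F(u)$, which gives the second limit. By \eqref{strong},
$\nabla u_k\to\nabla u$ in measure. So $A(\nabla u_k)\wto A(\nabla u)$ in $L^q$,
and $u$ solves \eqref{eq}.

Finally, suppose $\Lambda<1$. Then $f(u_k)$ is bounded in some $L^p(\Omega)$ with
$p>1$. Testing with $u_k-u$ and using \eqref{mon} gives $u_k\to u$ strongly, so
there are no profiles.
\end{proof}

By Remark \ref{Rfirst}, \eqref{strong} also holds for decompositions with a
prescribed first frame.

\subsection{A Pohozaev inequality on groups of step two}

From now on $G$ has step two, so $Q\ge4$. Let $B_4=B(0,4)$ and
$\mathcal R=\{1<|x|<4\}$. Fix $\eta\in C^\infty_c(B(0,3))$ with $0\le\eta\le1$ and
$\eta=1$ on $B(0,2)$.

\begin{lemma}\label{Lpoh}
Let $v_k\in HW^{1,Q}(B_4)\cap C(\overline{B_4})$ solve
$-\Delta_Qv_k=\Phi_k'(v_k)$, where $\Phi_k$ is of class $C^2$ on the range of
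$v_k$. Suppose that $v_k\to\beta\Gamma+\gamma$ in $HW^{1,Q}(\mathcal R)$ for some
constants $\beta,\gamma$. Suppose also that $|\Phi_k|+|\Phi_k'|+|\Phi_k''|\to0$
uniformly on the interval $v_k(\mathcal R)$. Then
\[
|\beta|^Q\le q\,\liminf_{k\to\infty}\int\eta\,\Phi_k(v_k).
\]
\end{lemma}

\begin{proof}
Write $v^h=v\circ\delta_{e^h}$ and $\partial_hv=v^h-v$. Let $\mathcal D$ be the
generator of the dilations. In step two,
$d(x,\delta_{e^h}x)\le C|h|^{1/2}$ for bounded $x$ and small $h$. Applying Lemma
\ref{Lpoin} after a cut-off, we get for $K\Subset O$ and small $h$
\begin{equation}\label{half}
\|\partial_hv\|_{L^Q(K)}\le C|h|^{1/2}\|v\|_{HW^{1,Q}(O)} .
\end{equation}
For fixed $v$ the left side is even $o(|h|^{1/2})$, by the density of smooth
functions. We drop the index $k$ and set
\[
\Xi=A(\nabla v)\cdot\nabla\eta,\qquad b(h)=\int\Xi\,\partial_hv .
\]

\emph{Step 1: estimates on the annulus.} In this step norms are taken over
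compact subsets of $\mathcal R$, and constants are independent of $k$. The
function $v^h$ solves $-\Delta_Qv^h=e^{Qh}\Phi'(v^h)$. With $w=\partial_hv$, the
two right sides differ by at most $C(|w|+|h|)$ on the annulus. Put
$\omega=(|\nabla v|+|\nabla v^h|)^{Q-2}$, which is bounded in $L^{Q/(Q-2)}$. Test
the difference of the equations with $\zeta^2w$, where
$\zeta\in C_c^\infty(\mathcal R)$. By \eqref{mon} and \eqref{half},
\[
\int\zeta^2\omega|\nabla w|^2\le C\int\omega w^2|\nabla\zeta|^2
+C\int\zeta^2(w^2+h^2)\le C|h| .
\]
Since $|\nabla w|^Q\le\omega|\nabla w|^2$, this and H\"older's inequality give
\begin{equation}\label{diff}
\|\nabla\partial_hv\|_Q\le C|h|^{1/Q},\qquad
\|A(\nabla v^h)-A(\nabla v)\|_q\le C|h|^{1/2}.
\end{equation}
Let $\vartheta=\frac12+\frac1Q<1$ and $h>0$. Applying \eqref{half} to
$\partial_hv$ gives $\|\partial_h\partial_hv\|_Q\le Ch^\vartheta$. Since
$\partial_{2h}v=2\partial_hv+\partial_h\partial_hv$, we have
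\[
\|\partial_hv\|_Q\le\tfrac12\|\partial_{2h}v\|_Q+Ch^\vartheta
\]
on one and the same compact set. Iteration yields
$\|\partial_hv\|_Q\le Ch^\vartheta$. A change of variables and \eqref{diff} now
give
\begin{align*}
|b(2h)-2b(h)|&=\Big|\int\Xi\,\partial_h\partial_hv\Big|\\
&=\Big|\int\big(A(\nabla v^{-h})\cdot\nabla\eta^{-h}-\Xi\big)\,\partial_hv\Big|
\le Ch^{1+1/Q}.
\end{align*}
Summing over dyadic $h$, we find that $b^*=\lim_{i\to\infty}2^ib(2^{-i})$ exists
and that
\begin{equation}\label{young}
|b^*-b(h)/h|\le Ch^{1/Q}\qquad\text{for small dyadic }h .
\end{equation}

\emph{Step 2: an inequality for fixed $k$.} By the invariance of the energy,
convexity, and the equation tested with $\eta\,\partial_hv$,
\begin{align*}
\frac1Q\int(\eta^{-h}-\eta)|\nabla v|^Q
&=\frac1Q\int\eta\,\big(|\nabla v^h|^Q-|\nabla v|^Q\big)\\
&\ge\int\eta\,A(\nabla v)\cdot\nabla\partial_hv
=\int\eta\,\Phi'(v)\,\partial_hv-b(h).
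\end{align*}
Since $\Phi''$ is bounded on the range of $v$ and
$\int\eta|\partial_hv|^2=o(h)$,
\[
\int\eta\,\Phi'(v)\,\partial_hv=\int\eta\,\big(\Phi(v^h)-\Phi(v)\big)+o(h)
=\int(e^{-Qh}\eta^{-h}-\eta)\,\Phi(v)+o(h).
\]
Divide by $h=2^{-i}$ and let $i\to\infty$. We obtain
\begin{equation}\label{poh}
-\frac1Q\int\mathcal D\eta\,|\nabla v|^Q+b^*
\ge-\int(Q\eta+\mathcal D\eta)\,\Phi(v).
\end{equation}

\emph{Step 3: the limit $k\to\infty$.} We have $\partial_h\Gamma=-Qh$. So for
fixed $h$, \eqref{flux} gives $b_k(h)\to-Qh|\beta|^Q$, and then
$b_k^*\to-Q|\beta|^Q$ by \eqref{young}.

Next, $\int(\eta^{-h}-\eta)|\nabla\Gamma|^Q=Qh$. Indeed, by dilation invariance
we may replace $\eta$ here by a function of $\Gamma$ that rises from $0$ to $1$,
and then apply \eqref{coarea}. Hence
$-\int\mathcal D\eta\,|\nabla v_k|^Q\to Q|\beta|^Q$.

Finally, $\int\mathcal D\eta\,\Phi_k(v_k)\to0$. So \eqref{poh} yields
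$(Q-1)|\beta|^Q\le Q\liminf\int\eta\,\Phi_k(v_k)$.
\end{proof}

\subsection{Quantization of the energy}

Let $u_k$ be as in Theorem \ref{T3}. Passing to a subsequence, we may assume
$\kappa_k\to\kappa$ and $u_k\wto u$, so that Theorem \ref{T2} applies. Each $u_k$
is continuous in $\Omega$, by Lemmas \ref{Lexp} and \ref{Lcdg}.

Fix a frame $\ff=(a_k,\lambda_k)$, and define
\[
\mathcal M_k(E)=\lambda_k^{1/q}\kappa_k\int_{E\cap\Omega}f(u_k)^+ .
\]
For arbitrary centres $b_k$, \eqref{asym} and \eqref{fu} give
\begin{equation}\label{tight}
\begin{gathered}
\mathcal M_k\big(D(b_k,s\lambda_k)\cap\{u_k<y\lambda_k^{1/q}\}\big)\to0
\quad\text{if }y^q<s,\\
\mathcal M_k\big(\{u_k>y\lambda_k^{1/q}\}\big)\le C/y .
\end{gathered}
\end{equation}
Let $\mu_k$ be the image of $\mathcal M_k$ under the map
\[
x\mapsto(s,y)=\big(\Gamma_{a_k}(x)/\lambda_k,\ u_k(x)/\lambda_k^{1/q}\big),
\]
which records depth and height. By \eqref{tight}, along a subsequence $\mu_k$
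converges vaguely on $(0,\infty)^2$ to a measure $\mu$ supported in
$\{y^q\ge s\}$, and no mass escapes from $\{s>s_1\}$ for any $s_1>0$.

We may also assume that $\ff$ has a boundary depth $\sigma$, that $u_k$ has a
trace $\Psi$ along $\ff$, and that $\ff$ is the first frame of a decomposition
satisfying \eqref{strong}. Thus $\psi_1=\Psi$, and $\Psi=0$ on $[0,\sigma]$.

\begin{lemma}\label{Ltrop}
The trace $\Psi$ is concave and nondecreasing on $[\sigma,\infty)$. At every
point $s_1>\sigma$ at which $\Psi$ is differentiable,
\begin{equation}\label{F}
\Psi'(s_1)^{Q-1}=\mu(\{s>s_1\}).
\end{equation}
If moreover $0<\Psi(s_1)<s_1^{1/q}$, then
\begin{equation}\label{P}
\Psi'(s_1)^Q\le\int_{\{s>s_1\}}y^{1-q}\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with $T_k\chi$, where $\chi'\in C_c((\sigma,\infty))$. By
\eqref{strong}, \eqref{disj} and Lemma \ref{Lorth}(ii), the left side tends to
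$\int A(\Psi')\chi'$. The right side tends to $\int\chi(s)\,d\mu$, because $f^-$ is
bounded and $T_k\chi$ is supported in an exponentially small set. This proves
\eqref{F} for almost every $s_1$, and hence concavity. At a point of
differentiability $\Psi'$ is continuous, so \eqref{F} holds there and
$\mu(\{s=s_1\})=0$.

To prove \eqref{P}, put $\beta=\Psi'(s_1)$ and $\mathcal R^*=\{1/2<|x|<8\}$.

\emph{Step 1: choice of an annulus.} Given a small $\eps>0$, use \eqref{strong}
to choose $J$ with $\limsup\|\nabla r_k^J\|_Q^Q<\eps^2$. Consider the disjoint
annuli $a_k\delta_r\mathcal R^*$ with $r=16^{-i}$, $i\in\mathbb N$, and
$|Q\lambda_k^{-1}\log(1/r)-s_1|<\eps$. There are at least $c\eps\lambda_k$ of
them. Discard those that meet one of the sets
\[
\{|\Gamma_{a_k}-\Gamma_{a_k}(a_k^j)|\le C_0\},\qquad 2\le j\le J,
\]
where $a_k^j$ is the centre of $\ff_j$. The number discarded is bounded in $k$.
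By Lemma \ref{Lorth}(ii), the integral of $|\nabla u_k-\nabla T_k\Psi|^Q$ over
the union of the others is at most $2\eps^2$ for large $k$. Over one of them it
is therefore at most $C\eps/\lambda_k$.

Now let $\eps=\eps_k\to0$ slowly, and use the continuity of $\Psi'$ at $s_1$. We
obtain radii $\rho_k=e^{-t_k/Q}$ with $t_k/\lambda_k\to s_1$ such that the
functions
\[
v_k(x)=\lambda_k^{1/Q}\big(u_k(a_k\delta_{\rho_k}x)-c_k\big)
\]
satisfy $\nabla v_k\to\beta\nabla\Gamma$ in $L^Q(\mathcal R^*)$. We choose $c_k$ so
that $v_k$ has mean zero on $\mathcal R$. The set $\mathcal R^*$ is connected, so
\eqref{poin} gives $v_k\to\beta\Gamma+\gamma$ in $HW^{1,Q}_{loc}(\mathcal R^*)$ for
a constant $\gamma$. By \eqref{poin} and Lemma \ref{Lmean}(i),
$c_k=(\Psi(s_1)+o(1))\lambda_k^{1/q}$.

\emph{Step 2: application of Lemma \ref{Lpoh}.} Since $s_1>\sigma$, the ball
$B(a_k,8\rho_k)$ lies in $\Omega$. We have $-\Delta_Qv_k=\Phi_k'(v_k)$, where
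\[
\Phi_k(v)=\lambda_ke^{-t_k}\kappa_kF(c_k+\lambda_k^{-1/Q}v).
\]
This is $C^2$ on $v_k(\overline{B_4})$, because $u_k$ is positive and continuous.
From $\Psi(s_1)^q<s_1$ we get
\[
|\Phi_k'(v)|\le Ce^{-c\lambda_k}\exp\big(C\lambda_k^{-q/Q}|v|^q\big).
\]
Lemma \ref{Lbmt}, applied after a cut-off, shows that $\Phi_k'(v_k)\to0$ in
$L^2_{loc}(\mathcal R^*)$. By Lemma \ref{Lcdg}, the $v_k$ are uniformly bounded on
$\mathcal R$. For bounded $v$, the argument $c_k+\lambda_k^{-1/Q}v$ tends to
infinity, since $\Psi(s_1)>0$. So (H3) gives
$|\Phi_k|+|\Phi_k'|+|\Phi_k''|\le Ce^{-c\lambda_k}$ for such $v$.

Lemma \ref{Lpoh} now applies. For every $s_2\in(\sigma,s_1)$ it gives
\[
\beta^Q\le\liminf_k\ q\lambda_k\kappa_k\int_{D(a_k,s_2\lambda_k)}|F(u_k)| .
\]
The part of this integral where $u_k\le\frac12(s_2\lambda_k)^{1/q}$ is
exponentially small. On the rest, \eqref{asym} gives
\[
q\lambda_kF(u_k)=(1+o(1))\,y^{1-q}\lambda_k^{1/q}f(u_k).
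\]
Thus $\beta^Q\le\int_{\{s\ge s_2\}}y^{1-q}d\mu$. Letting $s_2\uparrow s_1$ proves
\eqref{P}.
\end{proof}

Inequality \eqref{P} bounds the slope of $\Psi$ from above, while mass can only
appear where a trace reaches the curve $s^{1/q}$. The next lemma shows that only
Moser's profile meets both constraints. We write $\Psi_\fg$ for the trace of
$u_k$ along a frame $\fg$.

\begin{lemma}\label{Lrigid}
Suppose $\Psi\not\equiv0$. Along a subsequence there are $s_0>0$ and a frame
$\fg$ with $\tau(\ff,\fg)>0$ that have the following property. If $\fh$ is a
frame along a further subsequence and $\tau=\tau(\fg,\fh)>0$, then
\[
\Psi_\fh=\fm_{s_0}(\min\{\cdot,\tau\}).
\]
In particular $\Psi_\fg=\fm_{s_0}$.
\end{lemma}

\begin{proof}
Here $\sigma<\infty$, and $\Psi>0$ on $(\sigma,\infty)$ by concavity. Let
$\beta_0=\Psi'(\sigma+)\in(0,\infty]$. By \eqref{F},
$\mu(\{s>\sigma\})=\beta_0^{Q-1}$. Let $\Sigma$ be the part of the support of
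$\mu$ in $\{s>\sigma\}$, and put $y_0=\inf_\Sigma y$.

\emph{Step 1. For every $(s_1,y_1)\in\Sigma$ there is, along a subsequence, a
frame $\fg$ with $\tau(\ff,\fg)=s_1$ and $\Psi_\fg(y_1^q)=y_1$.}

For $\eps>0$, let $H_k\subset\Omega$ be the set on which $|s-s_1|<\eps$ and
$|y-y_1|<\eps$. Then $\liminf\mathcal M_k(H_k)>0$, so \eqref{asym} gives
$|H_k|\ge e^{-(y_1+2\eps)^q\lambda_k}$ for large $k$. Apply Lemma
\ref{Lmean}(iii) with $t=(y_1+3\eps)^q\lambda_k$. It provides a point $b_k\in H_k$
with $|m_{u_k}(b_k,t)-u_k(b_k)|\le C$. Let $\eps=\eps_k\to0$ slowly and take
$\fg=(b_k,\lambda_k)$. The assertion follows from the locally uniform
convergence of traces.

\emph{Step 2. We have $y_0>0$.}

Let $\fg$ be any frame of scale $\lambda_k$. By Lemma \ref{Lorth}(iii) and
\eqref{trb}, applied to the decomposition of $u_k$,
\[
|\Psi_\fg(s)|\le s^{1/q}\Big(\sum_{j\le J}\|\psi_j'\|_{L^Q(0,s)}+\Lambda_J\Big).
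\]
Hence $\Psi_\fg(s)=o(s^{1/q})$ as $s\to0$, uniformly in $\fg$. By Step 1, $y_1$
cannot be arbitrarily small.

\emph{Step 3. We have $\sigma=0$, $\beta_0=y_0^{1-q}$, and $\mu$ is carried by
$\{y=y_0\}$.}

The condition $0<\Psi(s_1)<s_1^{1/q}$ holds for $s_1$ slightly larger than
$\sigma$. There \eqref{F} and \eqref{P} give $\Psi'(s_1)\le y_0^{1-q}$. So
$\beta_0\le y_0^{1-q}$, and in the limit $s_1\downarrow\sigma$
\begin{equation}\label{chain}
\beta_0^Q\le\int_{\{s>\sigma\}}y^{1-q}d\mu\le y_0^{1-q}\beta_0^{Q-1}.
\end{equation}
A frame $\fg$ from Step 1 satisfies $\tau(\ff,\fg)>\sigma$, so its boundary depth
is also $\sigma$. Its trace is concave on $[\sigma,\infty)$ by Lemma \ref{Ltrop},
and agrees with $\Psi$ on $[0,s_1]$ by Lemma \ref{Lorth}(i). Therefore
\[
y_1=\Psi_\fg(y_1^q)\le\beta_0(y_1^q-\sigma).
\]
Letting $y_1\to y_0$, we get
\[
y_0\le\beta_0(y_0^q-\sigma)\le y_0-\sigma y_0^{1-q}.
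\]
Thus $\sigma=0$ and $\beta_0=y_0^{1-q}$. Equality then holds throughout
\eqref{chain}, so $y=y_0$ almost everywhere with respect to $\mu$.

\emph{Step 4: conclusion.} Put $s_0=y_0^q$, so that $\beta_0=s_0^{-1/Q}$. Take
$\fg=(b_k,\lambda_k)$ from Step 1; now necessarily $y_1=y_0$. The concave
function $\Psi_\fg$ has initial slope $\beta_0$, and $\Psi_\fg(s_0)=\beta_0s_0$.
So $\Psi_\fg=\fm_{s_0}$ on $[0,s_0]$. By \eqref{F} for the frame $\fg$,
\begin{equation}\label{all}
\mathcal M_k(D(b_k,s\lambda_k))\to\beta_0^{Q-1}\qquad(0<s<s_0).
\end{equation}

Let $\fh=(b_k',\lambda_k)$ satisfy $\tau=\tau(\fg,\fh)>0$. Then
$\tau(\ff,\fh)>0$, the boundary depth of $\fh$ is $0$, and $\Psi_\fh=\Psi_\fg$ on
$[0,\tau]$. Fix $s>0$. For small $\eps>0$ and large $k$, both $D(b_k,s\lambda_k)$
and $D(b_k',s\lambda_k)$ lie in $D(a_k,\eps\lambda_k)$. In the limit this last set
has $\mathcal M_k$-mass at most $\beta_0^{Q-1}$, all of it at height $y_0$.

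If $s>s_0$, then $\mathcal M_k(D(b_k',s\lambda_k))\to0$, because by \eqref{tight}
the mass of this set lies at heights $y\ge s^{1/q}>y_0$. If $\tau<s<s_0$, then
$D(b_k',s\lambda_k)$ is disjoint from $D(b_k,s\lambda_k)$, and the same
conclusion follows from \eqref{all}. By \eqref{F} for the frame $\fh$, the trace
$\Psi_\fh$ is constant after $\min\{\tau,s_0\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that, along a subsequence, we have found $L\ge0$ compatible frames
$\fg_1,\dots,\fg_L$ with pairwise separation zero, each having the property in
Lemma \ref{Lrigid} with some number $s_j$. By Lemma \ref{Lorth}(iii), these
frames and the profiles $\fm_{s_j}$ form a partial decomposition. In particular
$L\le\sup_k\|\nabla u_k\|_Q^Q$, by \eqref{energy}. Its remainder is
\[
r_k=u_k-u-\sum_{j\le L}T^j_k\fm_{s_j}.
\]

Suppose $\Lambda[r_k]>0$. As in the proof of Theorem \ref{T1}, we find a frame
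$\ff$, compatible with the $\fg_j$, along which $r_k$ has a nonzero trace. By
Lemma \ref{Lorth}(iii) this trace is
\[
\Psi_\ff-\sum_{j\le L}\fm_{s_j}\big(\min\{\cdot,\tau(\fg_j,\ff)\}\big).
\]
At most one of the numbers $\tau(\fg_j,\ff)$ is positive. If one were, the trace
would vanish, by the property of $\fg_j$. So all of them are zero and
$\Psi_\ff\not\equiv0$. Lemma \ref{Lrigid} now provides a frame $\fg_{L+1}$ with
$\tau(\ff,\fg_{L+1})>0$. Its separation from each $\fg_j$, $j\le L$, is zero, since
otherwise $\tau(\fg_j,\ff)>0$.

As $L$ is bounded, this process stops after finitely many steps, with
$\Lambda[r_k]=0$. Lemma \ref{Lps} gives $\|\nabla r_k\|_Q\to0$, and \eqref{W} gives
$\|\nabla u_k\|_Q^Q\to\|\nabla u\|_Q^Q+L$. Multiplying the scale of $\fg_j$ by
$s_j$ turns $\fm_{s_j}$ into $\fm_1$ and completes the proof.
\end{proof}

\end{document}
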